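\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\area}{\operatorname{\mathtt{area}}}
\newcommand{\dinv}{\operatorname{\mathtt{dinv}}}
\newcommand{\bounce}{\operatorname{\mathtt{bounce}}}
\newcommand{\sw}{\operatorname{\mathtt{sw}}}
\newcommand{\red}{\operatorname{\mathtt{red}}}
\newcommand{\vk}{\vec{k}}
\newcommand{\er}{\dot{r}}
\newcommand{\oD}{\overline{D}}
\newcommand{\DK}{\mathcal{D}_{\mathcal{K}}}

\title[The dinv-area-bounce theorem for $\vec{k}$-Dyck paths]
{A short proof of the dinv-area-bounce theorem for $\vec{k}$-Dyck paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The zeta map explains why the dinv-area and area-bounce formulas for the
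$q,t$-Catalan numbers agree. Xin and Zhang carried this explanation over to
$\vk$-Dyck paths, whose up steps may have different lengths: they defined the three
statistics for such paths and proved that the sweep map sends dinv to area and area
to bounce.

We give a short, self-contained proof of their theorem. Its only tool is that a path
which starts and ends below a row crosses that row equally often in both directions.
We show that: i) the dinv of a path and the area of its image are the same sum over
pairs of up steps, taken in two different orders; ii) the bounce path cuts the image
into the levels of the original path. The bijectivity of the sweep map is obtained
along the way.
\end{abstract}

\maketitle

\noindent
{\small\emph{Mathematics subject classification}: Primary 05A19; Secondary 05E99.}

\noindent
{\small\emph{Keywords}: sweep map; $\vk$-Dyck paths; dinv; bounce; $q,t$-Catalan numbers.}

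\section{Introduction}

The $q,t$-Catalan numbers of Garsia and Haiman \cite{GH} can be written in two ways
as sums over the Dyck paths $D$ of size $n$:
\[
C_n(q,t)=\sum_{D}q^{\dinv(D)}t^{\area(D)}=\sum_{D}q^{\area(D)}t^{\bounce(D)}.
\]
The statistic $\dinv$ is due to Haiman and $\bounce$ to Haglund. The two sums are
matched term by term by the zeta map, see \cite{Hag}, and Loehr \cite{Loehr} found
the corresponding statistics and bijection for $k$-Dyck paths. Armstrong, Loehr and
Warrington \cite{ALW} recognized these bijections as instances of one sorting
procedure, the sweep map, which Thomas and Williams \cite{TW} inverted in general.

Xin and Zhang \cite{XZ} treated $\vk$-Dyck paths, in which each north step has its own
length. They defined $\area$, $\dinv$ and $\bounce$ geometrically, and proved that the
sweep map takes $(\dinv,\area)$ to $(\area,\bounce)$. For $\dinv$ they follow Garsia
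and Xin \cite{GX}: they remove one cell from the path, compute the change in each
statistic by a case analysis, and check a base case. For $\bounce$ they go through the
Filling and Ranking Algorithms and the inversion theorem of their earlier paper
\cite{XZ19}. We know of no other proof for steps of unequal lengths.

Our aim is to prove both halves directly from the definitions. The first half becomes
a count with no induction, and the second needs no prior knowledge of the inverse map.
The main observation is that the number of rows shared by two up steps is symmetric in
the two steps. Its total over all pairs is therefore the same whether we list the steps
from left to right or in the order in which they are swept. The first listing gives
$\dinv$, and the second gives the $\area$ of the image.

Several ingredients come from earlier work. Our tool, Proposition \ref{p-row}, is the
zero-row-count property of \cite{GX}, stated for initial parts of a path. Its use to
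compute a rank in the image follows \cite[Proposition 1]{GX}, although that proposition
plays no part in the proof given there that $\dinv$ sweeps to $\area$. For steps of
equal length, $\dinv$ is written as a sum over pairs of north steps in \cite{Loehr};
see \cite{Cavey} for a continuous version. Direct counting proofs were given by Mazin
\cite{Mazin} for the rational case, first settled in \cite{LW}, and by D'Adderio and
Sgubin \cite{DS} for labelled $k$-Dyck paths. Our argument for $\bounce$ adapts the
classical one for equal lengths \cite{Hag,Loehr,ALW}. No result of these papers is
assumed below.

\subsection{Paths and the sweep map}
We keep the notation of \cite{XZ}. Fix a vector $\vk=(k_1,\dots,k_n)$ of positive
integers with sum $|\vk|$. A \emph{$\vk$-Dyck path} is a word made of the letters
$S^{k_1},\dots,S^{k_n}$, in this order, and of $|\vk|$ letters $W$, such that all
partial sums are nonnegative when $S^k$ counts as $k$ and $W$ as $-1$. We write $\DK$
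for the set of paths belonging to all rearrangements of $\vk$, and draw them in two ways.

\emph{Classical model.} The letter $S^k$ is a north step of length $k$, and $W$ is a
unit east step. The path joins $(0,0)$ to $(|\vk|,|\vk|)$.

\emph{Visual model.} The letter $S^k$ is a \emph{red arrow} $(1,k)$, and $W$ is a
\emph{blue arrow} $(1,-1)$. The path starts and ends at level $0$. An arrow $A$ starts
at level $r(A)$, its \emph{rank}, and ends at level $\er(A)$. Throughout, $S$ and $T$
denote red arrows, $W$ denotes a blue arrow, and $\ell(S)=\er(S)-r(S)$.

The arrows of a path carry two total orders. In the \emph{natural order}, $A<B$ when
$A$ lies to the left of $B$. In the \emph{sweep order},
\[
A<^sB \iff r(A)<r(B),\ \text{ or }\ r(A)=r(B)\text{ and }B<A.
\]
The \emph{sweep map} $\Phi$ lists the arrows of a path $\oD$ in sweep order. For the
running example of \cite{XZ}, drawn in Figure \ref{f-path}, we have
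\begin{align*}
\oD&=S^3\,W\,S^1\,W\,W\,W\,S^4\,W\,W\,S^1\,S^1\,W\,W\,W\,W,\\
\Phi(\oD)&=S^4\,S^3\mid W\,W\mid W\,S^1\,W\,S^1\mid W\,S^1\,W\,W\,W\mid W\,W,
\end{align*}
where the bars separate the arrows of ranks $0,1,2,3,4$ in $\oD$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7,>=stealth]
\draw[gray!40] (0,0) grid (15,4);
\foreach \y in {0,...,4} \node[left] at (0,\y) {\small $\y$};
\foreach \x/\a/\b in {0/0/3,2/2/3,6/0/4,9/2/3,10/3/4}
  \draw[->,very thick,red] (\x,\a) -- (\x+1,\b);
\foreach \x/\a in {1/3,3/3,4/2,5/1,7/4,8/3,11/4,12/3,13/2,14/1}
  \draw[->,thick,blue] (\x,\a) -- (\x+1,\a-1);
\foreach \x/\i in {0/1,2/2,6/3,9/4,10/5}
  \node[below] at (\x+0.5,0) {\small $S_{\i}$};
\end{tikzpicture}
\caption{The path $\oD$ in the visual model. The sweep order of its red arrows is
$S_3,S_1,S_4,S_2,S_5$.}\label{f-path}
\end{figure}

Section \ref{s-stat} recalls the three statistics and states the theorem. Its two
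halves are proved in Sections \ref{s-dinv} and \ref{s-bounce}. Section \ref{s-sum}
summarizes the argument and records a formula for $\dinv$ that follows from it.

\section{Area, dinv, and bounce}\label{s-stat}

The definitions in this section are those of \cite[Section 2]{XZ}. We put
$x^+=\max(x,0)$.

\subsection{The area statistic}
The area of a path is the sum of the ranks of its red arrows:
\[
\area(D)=\sum_S r(S).
\]

\subsection{The dinv statistic}
This statistic is the sum of two terms.

The \emph{sweep dinv} is the number of pairs $W<S$ such that $W$ meets $S$ when it
slides to the right along a line of very small positive slope. Since the slide raises
$W$ slightly, the condition is that $r(W)\ge r(S)$ and $\er(W)<\er(S)$. So each red
arrow $S$ contributes
\[
\sw(S)=\#\{W<S:\ r(S)\le r(W)\le \er(S)\}.
\]

The \emph{red dinv} is a sum over the pairs $S_i<S_j$ of red arrows. Such a pair
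contributes $(\er(S_j)-\er(S_i))^+$ if $r(S_i)\ge r(S_j)$, and
$(\er(S_i)-\er(S_j))^+$ if $r(S_i)<r(S_j)$. The first case is $S_j<^sS_i$ and the
second is $S_i<^sS_j$. Assigning each pair to the arrow that is swept later, we get
\begin{equation}\label{e-dinv}
\dinv(D)=\sum_S\bigl(\sw(S)+\red(S)\bigr),\qquad
\red(S)=\sum_{T<^sS}\bigl(\er(T)-\er(S)\bigr)^+ .
\end{equation}

\subsection{The bounce statistic}
Draw $D$ in the classical model. The \emph{Bouncing Algorithm} starts at $P_0=(0,0)$
with an empty tableau $R^0$. For $i=0,1,2,\dots$, it stops if $P_i=(|\vk|,|\vk|)$, and
otherwise does the following.
\begin{enumerate}
\item Go north from $P_i$ to the west end $Q_i$ of an east step of $D$. Let $v_i\ge0$
be the number of north steps of $D$ passed, that is, lying between the heights of
$P_i$ and $Q_i$.
\item For each of these steps, from bottom to top, append to $R^i$ a column with
entries $i,i+1,\dots,i+k$, where $k$ is the length of the step. Call the result
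$R^{i+1}$.
\item Let $h_i$ be the number of entries of $R^{i+1}$ equal to $i+1$. Go $h_i$ units
east from $Q_i$ to $P_{i+1}$.
\end{enumerate}
Then $\bounce(D)=\sum_i i\,v_i$. Our proof will also show that these moves can always
be made and that the algorithm stops.

\begin{theo}[Xin and Zhang \cite{XZ}]\label{t-main}
The sweep map is a bijection of $\DK$. If $\oD\in\DK$ and $D=\Phi(\oD)$, then
\[
\dinv(\oD)=\area(D)\qquad\text{and}\qquad \area(\oD)=\bounce(D).
\]
\end{theo}

From now on $\oD\in\DK$ is fixed and $D=\Phi(\oD)$. The symbols $r$, $\er$, $<$, $<^s$,
$\sw$ and $\red$ always refer to $\oD$.

\section{Proof that dinv sweeps to area}\label{s-dinv}

In the visual model, let \emph{row $j$} be the strip between levels $j-1$ and $j$. A
blue arrow $W$ lies in the single row $r(W)\ge1$. A red arrow $S$ has one
\emph{segment} in each of the rows
\[
I(S)=\{r(S)+1,\dots,\er(S)\}.
\]

\begin{prop}[Zero row count]\label{p-row}
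Suppose that an initial part of $\oD$, possibly all of $\oD$, ends at level $c$. In
each row $j>c$, this part has as many red segments as blue arrows.
\end{prop}

\begin{proof}
It starts and ends below row $j$, so it crosses this row upwards as often as downwards.
\end{proof}

For a red arrow $S$, let $\rho(S)$ be the level at which $S$ starts in $D$, so that
\begin{equation}\label{e-rho}
\rho(S)=\sum_{T<^sS}\ell(T)-\#\{W:\ W<^sS\}.
\end{equation}
Let $e(S)$ be the number of blue arrows $W<S$ with $r(W)=r(S)$.

\begin{lem}\label{l-key}
For every red arrow $S$,
\begin{align}
\sw(S)&=e(S)+\sum_{T<S}|I(T)\cap I(S)|,\label{e-nat}\\
\rho(S)-\red(S)&=e(S)+\sum_{T<^sS}|I(T)\cap I(S)|.\label{e-swp}
\end{align}
\end{lem}

\begin{proof}
The arrows counted by $\sw(S)$ are the $e(S)$ arrows of rank $r(S)$, and the blue
arrows to the left of $S$ in the rows $I(S)$. Apply Proposition \ref{p-row} to the
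part of $\oD$ before $S$, which ends at level $r(S)$. It shows that the latter arrows
are as numerous as the red segments to the left of $S$ in the rows $I(S)$. This is
\eqref{e-nat}.

For \eqref{e-swp}, note that the sum in \eqref{e-rho} counts the segments of the red
arrows $T<^sS$. We sort these segments by their rows.
\begin{itemize}
\item \emph{Above $I(S)$} there are $\red(S)$ of them, because every $T<^sS$ starts
below level $\er(S)$.
\item \emph{In $I(S)$} there are $\sum_{T<^sS}|I(T)\cap I(S)|$ of them.
\item \emph{Below $I(S)$} we get all the red segments of $\oD$ in rows $1,\dots,r(S)$,
because a red arrow meeting these rows has rank less than $r(S)$. By Proposition
\ref{p-row} for the whole path, their number is
\[
\#\{W:\ r(W)\le r(S)\}=\#\{W:\ W<^sS\}+e(S).
\]
\end{itemize}
Substituting the three counts into \eqref{e-rho} gives \eqref{e-swp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}, first part]
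By \eqref{e-swp}, every red arrow of $D$ starts at a level $\rho(S)\ge0$. Each run of
blue arrows of $D$ descends to such a starting point, or to the end of $D$ at level
$0$. Hence $D\in\DK$.

Now sum \eqref{e-nat} and \eqref{e-swp} over all $S$. The right-hand sides have the
same total, since in either order each unordered pair $\{S,T\}$ of distinct red arrows
contributes $|I(T)\cap I(S)|$ exactly once. Therefore, by \eqref{e-dinv},
\[
\area(D)=\sum_S\rho(S)=\sum_S\bigl(\sw(S)+\red(S)\bigr)=\dinv(\oD).\qedhere
\]
\end{proof}

For the path in Figure \ref{f-path} the counts are as follows. The last two lines
differ, but they have the same total.
\[
\begin{array}{c|ccccc|c}
 & S_1&S_2&S_3&S_4&S_5&\text{total}\\ \hline
\rho(S)&4&4&0&4&4&16\\
\sw(S)&0&1&4&4&4&13\\
\red(S)&1&1&0&1&0&3\\
e(S)&0&0&0&1&3&4\\ \hline
\sum_{T<S}|I(T)\cap I(S)|&0&1&4&3&1&9\\[2pt]
\sum_{T<^sS}|I(T)\cap I(S)|&3&3&0&2&1&9
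\end{array}
\]

\section{Proof that area sweeps to bounce}\label{s-bounce}

Let $f$ be the highest level reached by $\oD$, and let the \emph{block} $B_i$ list the
arrows of rank $i$ from right to left. Then $D=B_0B_1\cdots B_f$, where $B_0$ has no
blue arrow and $B_f$ has no red arrow. Moreover,
\begin{equation}\label{e-blue}
\text{each of }B_1,\dots,B_f\text{ begins with a blue arrow.}
\end{equation}
Indeed, $\oD$ returns to level $0$ and descends one level at a time. So it visits each
level $i$ with $1\le i\le f$, and it leaves that level for the last time by going down.

\begin{proof}[Proof of Theorem \ref{t-main}, second part]
Draw $D$ in the classical model. Let $(x_i,y_i)$ be the point where the block $B_i$
ends, and put $y_{-1}=0$.

\emph{Claim.} For $0\le i\le f$, the Bouncing Algorithm reaches $P_i=(x_i,y_{i-1})$,
and $R^i$ consists of one column $r(S),r(S)+1,\dots,\er(S)$ for each red arrow $S$ with
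$r(S)<i$.

This holds for $i=0$, since $x_0=0$. Assume it for some $i<f$. By \eqref{e-blue}, an
east step of $D$ starts at $(x_i,y_i)$. Thus $x_i<|\vk|$ and the algorithm continues.
No other east step starts on the line $x=x_i$, so $Q_i=(x_i,y_i)$. The north steps
passed are those between heights $y_{i-1}$ and $y_i$, namely the red arrows of $B_i$.
Hence $R^{i+1}$ is as claimed. Its entries $i+1$ correspond to the red arrows with
$r(S)\le i<\er(S)$, that is, to the red segments of $\oD$ in row $i+1$. By Proposition
\ref{p-row}, $h_i$ is then the number of blue arrows of rank $i+1$, which is
$x_{i+1}-x_i$. So $P_{i+1}=(x_{i+1},y_i)$, and the claim follows.

Since $B_f$ has no red arrow, $P_f=(x_f,y_f)=(|\vk|,|\vk|)$ and the algorithm stops
there. We have seen that $v_i$ is the number of red arrows of rank $i$, so
\[
\bounce(D)=\sum_i i\,v_i=\sum_S r(S)=\area(\oD).
\]

Finally, the points $Q_0,\dots,Q_{f-1}$ depend only on $D$, and they cut $D$ into its
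blocks. The blocks determine $\oD$: start at level $0$ and, whenever at level $i$,
follow the last unused letter of $B_i$. (This is the walk of \cite{XZ19}.) So $\Phi$ is
an injection of the finite set $\DK$ into itself, and hence a bijection. In particular,
the description above of the Bouncing Algorithm applies to every path in $\DK$.
\end{proof}

In the running example, the points $Q_0,\dots,Q_3$ are $(0,7)$, $(2,7)$, $(4,9)$ and
$(8,10)$. They are the four bars in the word for $\Phi(\oD)$. We get
$(v_0,\dots,v_3)=(2,0,2,1)$, and so $\bounce(D)=7=\area(\oD)$.

\section{Summary}\label{s-sum}

Theorem \ref{t-main} has been deduced from three uses of Proposition \ref{p-row}.
Applied to the left of a red arrow, it gives the sweep dinv. Applied below a red arrow,
it gives the rank of that arrow in the image. Applied to a single row, it gives a
horizontal move of the bounce path. The count also accounts for the red dinv, which
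enters \cite{XZ} as a correction term: it is the part of $\rho(S)$ that comes from the
rows above $S$.

The same count expresses $\dinv$ through the red arrows alone. Below, $\chi$ is $1$ on
true statements and $0$ on false ones.

\begin{cor}
Let $\oD$ be a $\vk$-Dyck path whose red arrows $S_1<\dots<S_n$ have ranks
$a_1,\dots,a_n$. Then
\[
\dinv(\oD)=\sum_{\substack{i<j\\ a_i\ge a_j}}(a_j+k_j-a_i)^+
+\sum_{\substack{i<j\\ a_i<a_j}}(a_i+k_i+1-a_j)^+-\sum_j\chi(a_j>0).
\]
\end{cor}

\begin{proof}
By \eqref{e-swp}, $\rho(S)-e(S)$ counts the segments above level $r(S)$ of the arrows
$T<^sS$, so it equals $\sum_{T<^sS}(\er(T)-r(S))^+$. If $a_j>0$, the part of $\oD$
before $S_j$ crosses row $a_j$ upwards once more than downwards. Hence, for every $j$,
\[
e(S_j)=\#\{i<j:\ a_i<a_j\le a_i+k_i\}-\chi(a_j>0).
\]
Now sum $\rho(S)$ over all $S$ and use $x^++\chi(x\ge0)=(x+1)^+$ for integers $x$.
\end{proof}

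We have not addressed the $q,t$-symmetry questions raised in \cite{XZ}; see \cite{QZ}
for a recent account of them.

\end{document}
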